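\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Spin glasses: the final evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hartmann's spin-glass board game ends with the removal of all directly and
indirectly free spins. We show that finding these spins, and even naming the
winner of a finished game, is PSPACE-complete. This holds for ground states of
the standard two-dimensional $\pm J$ model, a completely filled square lattice
without field, and already on strips of constant width. The hardness is robust:
for two ground states of an $L\times L$ sample it is PSPACE-hard to tell whether
the energy barrier between them is zero or at least $c\sqrt L$. Unconditionally,
two ground states of one cluster can be $2^{\Omega(L^2)}$ flips apart. On boards
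with at most three links per site the evaluation takes linear time.
\end{abstract}

\section{Physical Background}

A $\pm J$ spin glass usually has many ground states. Two of them belong to the
same \emph{cluster} if one can be turned into the other by flipping free spins,
one at a time. Clusters have been studied numerically \cite{clusters,landry},
for instance by ballistic search, which looks for connecting paths that flip no
spin twice \cite{ballistic}. Hartmann's board game \cite{game} turns this notion
into a scoring rule: all spins which a cascade of free flips can reach are
removed before counting. That paper states no theorem and gives no method for
finding these spins. One might hope for an efficient method in two dimensions,
where ground states are computable in polynomial time \cite{barahona}.

The closest earlier result is due to Cardinal, Demaine, Eppstein, Hearn and
Winslow \cite{cardinal}. Building on \cite{gopalan,hearn}, they proved that
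connecting two solutions of a planar not-all-equal formula is PSPACE-complete.
If each clause is read as an antiferromagnetic triangle, this is the cluster
problem on specially built planar multigraphs, in which some spins have more than
four bonds. It does not cover the square lattice, and it gives no growing lower
bound on barriers. We take from that work the ideas of using frustrated loops as
clauses and frozen spins as constants. Related results on lattices include the
P-completeness of predicting the zero-temperature ferromagnet in three dimensions
\cite{moore} and slow mixing for particular two-dimensional spin glasses
\cite{gillman}.

Two difficulties have to be overcome here. On the filled lattice no unwanted bond
can be left out, and yet the constructed states must be true ground states.
Moreover, without a field the constants are ordinary spins, which can be
overturned as soon as some energy is available.

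\begin{center}
\begin{minipage}{0.9\textwidth}
\bf In two dimensions it is easy to find a ground state, but it is
PSPACE-complete to find out where its free spins can lead.
\end{minipage}
\end{center}

\section{Material}

We use the following notions.

\begin{itemize}
\item A \emph{sample} is a rectangle of the square lattice with open boundaries
and a bond $J_{ij}=\pm1$ on every link. The spins are $s_i=+1$ (white) or $-1$
(black). The energy is $H(s)=-\sum_{\langle ij\rangle}J_{ij}s_is_j$, with minimum
$H_0$. A bond is \emph{satisfied} if $J_{ij}s_is_j=1$.

\item A \emph{path} is a sequence of states in which each step flips at most one
spin. The \emph{barrier} $B(\sigma,\tau)$ between two ground states is the
minimum, over paths joining them, of the largest value of $H-H_0$ on the path.
Being in the same cluster means $B=0$.

\item A spin is \emph{free} if flipping it leaves $H$ unchanged. It is
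\emph{loose} if some sequence of flips of free spins changes it. As in the game,
a spin may be flipped repeatedly. The loose spins are the directly and indirectly
free spins of \cite{game}. The \emph{final evaluation} removes them and compares
the numbers of white and black spins that remain.

\item \emph{Formulas} are conjunctions of clauses, and no clause contains a
variable with both signs. True is $+1$ and false is $-1$, so the clause
$\ell\vee\ell'$ is the inequality $\ell\ge-\ell'$. Two solutions are
\emph{adjacent} if they differ in one variable, and \emph{connected} if a
sequence of adjacent solutions joins them. A family of formulas is
\emph{narrow} if the clauses come in a sequence of blocks of bounded size, and
each variable occurs only within two consecutive blocks.
\end{itemize}

Two published hardness results are needed.

\begin{itemize}
\item[(A)] There are constants $\varepsilon>0$ and $D$ with the following
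property. Given a formula with $m$ clauses of three literals, in which each
variable occurs at most $D$ times, and two solutions $a,b$, it is PSPACE-hard to
distinguish these cases: $a$ and $b$ are connected; or every sequence of
single-variable changes from $a$ to $b$ contains an assignment violating more
than $\varepsilon m$ clauses. This is Theorem~3.1 of Ohsaka \cite{ohsaka}, whose
hypothesis was proved in \cite{hirahara,guruswami}.

\item[(B)] For narrow formulas with two or three literals per clause it is
PSPACE-hard to decide whether two solutions are connected. It is also PSPACE-hard
to decide whether a variable $g$, false in a given solution, is true in some
solution connected to it. These are van der Zanden's theorems \cite{zanden} on
constraint logic for AND/OR graphs of bounded bandwidth, in the usual translation
\cite{cardinal}. Each edge is a variable, an OR vertex is one clause, and an AND
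vertex is two clauses. The blocks come from a bandwidth ordering, which can be
found in polynomial time \cite{saxe}.
\end{itemize}

\section{Aim}

We prove four statements. The first two are the main results.

\begin{theorem}\label{t:gap}
There is $c>0$ such that, given an $L\times L$ sample and two of its ground
states $\sigma,\tau$, it is PSPACE-hard to distinguish $B(\sigma,\tau)=0$ from
$B(\sigma,\tau)\ge c\sqrt L$.
\end{theorem}

\begin{theorem}\label{t:eval}
There is a constant $W$ such that the following questions are PSPACE-complete on
strips of width $W$, and also on square samples, even if the given states are
ground states.
\begin{itemize}
\item[(a)] Do two states belong to the same cluster?
\item[(b)] Is a given spin loose?
\item[(c)] Does White win the final evaluation?
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:long}
There is $c>0$ such that, for every large $L$, some $L\times L$ sample has two
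ground states in one cluster for which every connecting path of ground states has
at least $2^{cL^2}$ steps.
\end{theorem}

Since there are only $2^{L^2}$ states, the order of this exponent is optimal.

\begin{theorem}\label{t:three}
On any graph with bonds $\pm1$ and at most three links per site, the final
evaluation of any state takes linear time.
\end{theorem}

\section{Preparation}

First we bring formulas into a shape that fits the lattice. Call a formula
\emph{tidy} if
\begin{itemize}
\item each clause has two or three literals, on distinct variables;
\item each variable occurs at most three times, and with both signs if it occurs
three times.
\end{itemize}
Its graph has a vertex for each variable and each 3-clause. Each 2-clause is an
edge between its variables, and each 3-clause is joined to its three variables.

A \emph{layout} is a drawing of this graph along the lines of a rectangular grid,
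without crossings and away from the rim, which obeys two rules.
\begin{itemize}
\item The edges at a 3-clause leave to the north, east and west.
\item If edges at a variable leave both north and east, or both south and west,
then the variable has opposite signs in these two clauses.
\end{itemize}

The next lemma is a form of the familiar monotone-gate argument
\cite{gopalan,hearn}. Under a partial assignment, both literals of an unset
variable count as false.

\begin{lemma}\label{l:gates}
Let $\chi$ be a formula in variables $x$. Let $\chi'$ have additional variables
$y_1,\dots,y_k$ and consist of \emph{gates} $y_i\le f_i$ and of further clauses,
the \emph{tests}. Here $f_i$ is an AND or an OR of literals of $x$ and of
unnegated earlier $y_j$, and the tests contain the $y_j$ only unnegated. For a
partial assignment $\rho$ of $x$, define $y(\rho)$ by putting $y_i=f_i$ in order.
Suppose that $(\rho,y(\rho))$ passes all tests whenever $\rho$ makes a literal
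true in every clause of $\chi$.

Then connected solutions $a,b$ of $\chi$ give connected solutions $(a,y(a))$ and
$(b,y(b))$ of $\chi'$.
\end{lemma}

\begin{proof}
We may assume that $a,b$ are adjacent. Their common part $\rho$ makes a literal
true in every clause, and $y(\rho)\le y(a)$ by monotonicity. Starting from
$(a,y(a))$, lower $y_k,\dots,y_1$ in this order to their values in $y(\rho)$. The
gate of a variable not yet treated has unchanged inputs. The other gates and all
tests hold because their inputs are at least as large as under $(\rho,y(\rho))$.
Hence we reach $(a,y(\rho))$ through solutions. In the same way $(b,y(b))$ is
connected to $(b,y(\rho))$, which is adjacent to $(a,y(\rho))$.
\end{proof}

\begin{lemma}\label{l:layout}
Let $\varphi$ have $m$ clauses of two or three literals, with at most $D$
occurrences of each variable. In polynomial time one can construct a tidy formula
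$\psi$ containing the variables of $\varphi$, a layout of $\psi$ of size
$O(m)\times O(m)$, and, for any given solution $a$ of $\varphi$, an extension
$\hat a$ solving $\psi$, such that:
\begin{itemize}
\item[(i)] if $a,b$ are connected, then so are $\hat a,\hat b$;
\item[(ii)] an assignment violating $r$ clauses of $\psi$ violates at most $2Dr$
clauses of $\varphi$.
\end{itemize}
For narrow $\varphi$ the layout can instead have size $O(1)\times O(m)$, or size
$O(\sqrt m)\times O(\sqrt m)$.
\end{lemma}

\begin{proof}
\emph{Copies.} Repeat a literal in each 2-clause, so that all clauses have three
positions. For a literal $\ell$ filling $k\ge1$ positions, introduce
\emph{copies} $y_1,\dots,y_k$ with the clauses $y_1\le\ell$ and
$y_{i+1}\le y_i$. Put $y_i$ in the $i$th position. The result is tidy, and its
graph has $O(m)$ vertices.

Draw this graph in a grid, for the moment allowing crossings. Placing the
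vertices along a line and giving each edge its own parallel track requires size
$O(m)\times O(m)$. In the narrow case, number the copies in the order of the
blocks and draw each block in a box of constant size. Only consecutive boxes are
joined, by boundedly many edges. The boxes can be arranged in a row, or along a
snake filling a square.

An edge which passes a literal $\ell$ to a copy or to a clause can be subdivided:
insert a new copy $y\le\ell$ and pass on $y$ instead. Use boundedly many
subdivisions near each crossing, so that each crossing is between two 2-clauses
whose four variables have degree two and lie in no other crossed clause. Call the
resulting formula $\varphi_1$. Lemma~\ref{l:gates} applies to $\varphi$ and
$\varphi_1$, with the copies as gates.

\emph{Crossings.} Let $\ell_1\vee\ell_3$ cross $\ell_2\vee\ell_4$, and put
$\ell_5=\ell_1$. Replace these two clauses by
\[
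z_i\le\ell_i\wedge\ell_{i+1}\quad(i=1,\dots,4),\qquad
z_5\le z_3\vee z_4,\qquad z_1\vee z_2\vee z_5 ,
\]
with new variables $z_i$. The first four gates are eight 2-clauses, which form
the cycle $\ell_1z_1\ell_2z_2\ell_3z_3\ell_4z_4$. The two 3-clauses and $z_5$
form a tree that can be drawn inside this cycle. So the crossing disappears.

Doing this at all crossings gives $\psi$. The variable of each $\ell_i$ had one
occurrence of each sign, and one of them has been doubled. Each $z_i$ has both
signs and at most three occurrences. Thus $\psi$ is tidy. The identity
\begin{equation}\label{e:cross}
(\ell_1\vee\ell_3)\wedge(\ell_2\vee\ell_4)=\bigvee_{i=1}^4(\ell_i\wedge\ell_{i+1})
\end{equation}
shows that Lemma~\ref{l:gates} applies to $\varphi_1$ and $\psi$. Its two
applications define $\hat a$ and prove (i).

If a clause of $\varphi$ is violated, then so is its version in $\varphi_1$ or an
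inequality between one of its literals and the copy it uses. A clause of
$\varphi_1$ is blamed in this way at most $D$ times. By (\ref{e:cross}), a
violated clause of $\varphi_1$ either belongs to $\psi$ or forces a violation in
its crossing gadget. A clause of $\psi$ is blamed at most twice. This proves
(ii).

\emph{Directions.} Bend the edges near each vertex, keeping their cyclic order.
At a 3-clause use north, east and west. At a variable of degree three, send two
edges of opposite sign north and east, and the third west. At a variable of
smaller degree use only east and west. All our changes are local and have
boundedly many shapes, so they fit after refining the grid by a constant factor.
\end{proof}

\section{The board}

Let $\psi$ be a satisfiable tidy formula with a layout. Fix an even number
$K\ge6$ and enlarge the layout by the factor $K$. The sample consists of all
lattice sites in the enlarged rectangle. Each square of the old grid becomes a
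\emph{tile} of side $K$.

A \emph{cell} $[x,y]$ is a unit square whose lower left corner $(x,y)$ has even
coordinate sum. The cells are one colour class of a checkerboard. Every link lies
in exactly one cell, except for some links on the rim, which get ferromagnetic
bonds. We may therefore choose the bonds of each cell independently.

\subsection*{Active sites and wires}

The \emph{active} sites are the sites on the drawing, together with the site
$v+(1,1)$ for each 3-clause vertex $v$. All other sites are \emph{passive}. Each
variable is identified with the spin at its vertex. A 3-clause vertex looks as
follows, with dots for passive sites and $\beta$ at $v$:
\[
\begin{array}{ccccccc}
\cdot&\cdot&\cdot&\bullet&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\bullet&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\alpha&\delta&\cdot&\cdot\\
\bullet&\bullet&\bullet&\beta&\gamma&\bullet&\bullet\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot
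\end{array}
\]
The spins $\alpha,\beta,\gamma,\delta$ occupy the \emph{clause cell}, and
$\alpha,\beta,\gamma$ are its \emph{inputs}.

Each drawn edge gives a \emph{wire} $p_0,\dots,p_r$ of consecutive sites. An edge
leading to a 3-clause starts at its variable and stops at the first input it
meets. For $0<i<r$ put $w_i=s(p_i)$. At the ends put
\begin{itemize}
\item $w_0=\ell$ and $w_r=-\ell'$, for a 2-clause $\ell\vee\ell'$;
\item $w_0=\ell$ and $w_r=s(p_r)$, for a literal $\ell$ of a 3-clause.
\end{itemize}
The \emph{wire conditions} are $w_0\ge w_1\ge\dots\ge w_r$, one inequality per
link. On the wire of a 2-clause they imply the clause. On a wire to a 3-clause
they allow the input to be $+1$ only if the literal is true.

\subsection*{Bonds}

A cell without active corners is \emph{plain}. It gets four ferromagnetic bonds,
and is called \emph{good} if all four are satisfied.

Every other cell gets a \emph{pattern} $(t_1,t_2,t_3,t_4)$. Here
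$t_i=\epsilon_is(c_i)$, where $c_1,\dots,c_4$ are its corners in cyclic order and
the $\epsilon_i$ are fixed signs. Its bonds are $\epsilon_1\epsilon_2$,
$\epsilon_2\epsilon_3$, $\epsilon_3\epsilon_4$ and $-\epsilon_4\epsilon_1$, so its
energy is
\[
-t_1t_2-t_2t_3-t_3t_4+t_4t_1 .
\]
This equals $-2$ if the pattern is monotone, that is, has at most one change of
sign. In that case the cell is called \emph{good}. Otherwise the energy is $+2$.

In the following table, $\oplus$ and $\ominus$ denote a passive spin taken with
$\epsilon_i=+1$ and $\epsilon_i=-1$.
\begin{center}
\begin{tabular}{lll}
active corners & condition & pattern\\ \hline
one, with spin $s$ & none & $(\oplus,s,\ominus,\ominus)$\\
two, on a wire link & $w_i\ge w_{i+1}$ & $(\oplus,w_i,w_{i+1},\ominus)$\\
three, on two wire links & $\lambda\ge\mu\ge\nu$ & $(\oplus,\lambda,\mu,\nu)$\\
four (clause cell) & see (\ref{e:oct}) & $(\alpha,-\beta,\gamma,\delta)$
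\end{tabular}
\end{center}

The table covers all cases. A cell along the side of a tile, away from the tile's
corners, has no active corner or contains one wire link. A cell in the interior
of a tile is plain unless it has a spin $\delta$ as its only active corner. The
remaining cells lie north-east or south-west of a grid point. Unless such a cell
is a clause cell, its active corners are at most the grid point and its two
neighbours, joined by wire links.

If there are two such links, their conditions do form a chain
$\lambda\ge\mu\ge\nu$ of signed spins. This is clear at a bend of a wire. At a
variable $x$, the condition on each adjacent link says that the literal of $x$ in
that clause is at least the signed neighbouring spin. By the layout rule the two
literals are opposite. So the conditions read $x\ge\nu$ and $-x\ge-\lambda$.

\section{Basic principles}

The eight good states of a clause cell, written as
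$(\alpha\,\beta\,\gamma\,\delta)$, form a cycle under single flips:
\begin{equation}\label{e:oct}
\begin{array}{ccccccc}
({+}{-}{-}{-})^*&\leftrightarrow&({+}{+}{-}{-})&\leftrightarrow&
({-}{+}{-}{-})^*&\leftrightarrow&({-}{+}{-}{+})\\
\updownarrow&&&&&&\updownarrow\\
({+}{-}{+}{-})&\leftrightarrow&({+}{-}{+}{+})&\leftrightarrow&
({-}{-}{+}{+})^*&\leftrightarrow&({-}{+}{+}{+})
\end{array}
\end{equation}
Each of them has an input equal to $+1$. Each starred state has exactly one.

If all passive spins are $+1$, then the table shows that all cells are good
exactly when the wire conditions hold and every clause cell is in (\ref{e:oct}).

Given a solution of $\psi$, choose a true literal in each clause as its
\emph{witness}. The associated \emph{standard state} is defined as follows.
\begin{itemize}
\item Passive spins are $+1$, and the variables have their given values.
\item On the wire of $\ell\vee\ell'$, all inner spins are $+1$ if the witness is
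$\ell$, and all are $-1$ if it is $\ell'$.
\item At a 3-clause, $w_1,\dots,w_r$ are $+1$ on the wire of the witness and $-1$
on the other two wires. The clause cell is in the matching starred state.
\end{itemize}
This state minimizes the energy of every cell and every remaining rim link
separately. Hence \emph{standard states are ground states}. It follows that every
state obeys
\begin{align}
H-H_0&\ge4\cdot\#\{\text{cells which are not good}\},\label{e:cells}\\
H-H_0&\ge2\cdot\#\{\text{unsatisfied bonds in plain cells}\}.\label{e:plain}
\end{align}

\begin{lemma}\label{l:forward}
Standard states of connected solutions of $\psi$ lie in the same cluster.
\end{lemma}

\begin{proof}
All paths below keep the passive spins at $+1$ and all cells good.

First we change a witness without changing the solution. For a 2-clause with two
true literals we have $w_0=+1$ and $w_r=-1$. We can raise the inner spins in the
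order $w_1,\dots,w_{r-1}$, or lower them in the opposite order.

For a 3-clause, raise $w_1,\dots,w_{r-1}$ on the wire of the new witness. Then
walk along (\ref{e:oct}) from the old starred state to the new one, avoiding the
third starred state. During this walk the third input stays $-1$, and the other
two inputs are unconstrained by their wires. Finally lower $w_{r-1},\dots,w_1$ on
the old wire.

Now let two solutions differ only in $x$. Every clause has a true literal not
involving $x$. Make these literals the witnesses. Then all wire conditions at $x$
hold for both values of $x$, and we flip it.
\end{proof}

The converse has to survive excitations, including flips of passive spins.

\begin{lemma}\label{l:backward}
Consider a path which starts in a standard state and satisfies $H-H_0<2(K-3)$
throughout. At every time the variables violate at most $3(H-H_0)$ clauses of
$\psi$. At times with $H=H_0$, all wire conditions hold.
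\end{lemma}

\begin{proof}
Use coordinates $0,\dots,K$ within a tile. Its \emph{inner} cells are the $[x,y]$
with $1\le x,y\le K-2$. All of them are plain, except for $[1,1]$ when $[0,0]$ is
a clause cell. The \emph{core} is the square of sites $\{2,\dots,K-2\}^2$, with
$q=K-3$ rows and columns. Every link of the core lies in an inner plain cell, and
every inner cell has a corner in the core.

\emph{Step 1: a core cannot be overturned.} By (\ref{e:plain}), a core always has
fewer than $q$ unsatisfied bonds. So it has a constant row and a constant column.
Since rows and columns intersect, all its constant rows and columns have the same
sign. This sign is initially $+$.

Suppose one flip changed the sign to $-$. The old positive row and the new
negative row are different, because $q\ge2$. The old positive row meets the new
negative column, and the new negative row meets the old positive column. These
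are two different sites which have both changed, a contradiction. So the sign is
always $+$.

\emph{Step 2: a clean tile works correctly.} Call a tile \emph{clean} if all its
cells are good. Its core is then constant, hence positive. So all corners of its
inner plain cells are $+1$.

Each cell of the tile that contains a wire link shares a passive corner with an
inner plain cell. Up to exchanging the two coordinates, the following list is
complete.
\begin{center}
\begin{tabular}{lll}
cell & passive corner & inner plain cell\\ \hline
$[0,0]$, not a clause cell & $(1,1)$ & $[1,1]$\\
$[2,0]$ & $(3,1)$ & $[3,1]$\\
$[x,0]$, $x$ even, $4\le x\le K-2$ & $(x,1)$ & $[x-1,1]$\\
$[x,K-1]$, $x$ odd, $1\le x\le K-3$ & $(x+1,K-1)$ & $[x+1,K-2]$\\
$[K-1,K-1]$ & $(K-1,K-1)$ & $[K-2,K-2]$
\end{tabular}
\end{center}
The pattern of such a cell therefore has $t_1=+1$ or $t_4=-1$. A monotone pattern
with either property is nonincreasing. Hence all wire conditions belonging to
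cells of a clean tile hold. When $H=H_0$, all tiles are clean.

\emph{Step 3: counting.} If all tiles touching the drawing of a clause are clean,
then Step 2 and (\ref{e:oct}) show that the clause is true. A tile has four
corners, and each lies on the drawings of at most three clauses. So a tile
touches at most twelve clauses. By (\ref{e:cells}), at most $(H-H_0)/4$ tiles
fail to be clean. Thus at most $3(H-H_0)$ clauses are violated.
\end{proof}

In particular, on a path of ground states starting in a standard state, the
variables always solve $\psi$. By Lemma~\ref{l:layout}(ii) they also solve
$\varphi$. Together with Lemmas~\ref{l:layout}(i) and \ref{l:forward}, this gives
the \textbf{basic rule}:
\begin{quote}
Standard states of $\hat a$ and $\hat b$ lie in one cluster if and only if $a$
and $b$ are connected solutions of $\varphi$.
\end{quote}

\section{The barrier}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
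Take $\varphi,a,b$ from (A). Apply Lemma~\ref{l:layout} with a square grid, and
build the sample with $K=2m+4$. Its side is $L=O(m^2)$. Let $\sigma,\tau$ be
standard states of $\hat a,\hat b$. If $a,b$ are connected, then
$B(\sigma,\tau)=0$.

In the other case, consider any path from $\sigma$ to $\tau$. If it reaches
$H-H_0\ge2(K-3)$, its height exceeds $m$. Otherwise Lemma~\ref{l:backward}
applies. The variables of $\varphi$ pass from $a$ to $b$ one change at a time, so
at some moment more than $\varepsilon m$ clauses of $\varphi$ are violated. At
that moment
\[
\varepsilon m<2D\cdot3(H-H_0).
\]
We may assume $\varepsilon\le1$. In both situations the height of the path is at
least $\varepsilon m/(6D)$, which is at least $c\sqrt L$ for a constant $c>0$.
\end{proof}

\section{An example with many moves}

Exponentially distant solutions of Boolean formulas are known \cite{gopalan}. To
obtain an exponent proportional to the area we need a narrow formula. We use the
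classical puzzle of the Chinese rings.

\begin{proof}[Proof of Theorem~\ref{t:long}]
For $k=1,\dots,n$ take variables $u_k,v_k,e_k$ and the clauses
\begin{gather*}
v_k\le u_k,\qquad e_k\le-u_k,\qquad e_k\le e_{k-1},\\
\neg u_k\vee v_k\vee v_{k-1},\qquad \neg u_k\vee v_k\vee e_{k-2},
\end{gather*}
omitting clauses with an index below $1$. The formula is narrow. Ring $k$ is
\emph{off}, \emph{moving} or \emph{on} when $(u_k,v_k)$ is $(-,-)$, $(+,-)$ or
$(+,+)$, respectively. In any solution, if ring $k\ge2$ is moving, then ring
$k-1$ is on and all earlier rings are off.

Let $O_k$ mean that the first $k$ rings are off. Let $P_k$ mean that the first
$k-1$ rings are off and ring $k$ is on. We can pass from $O_k$ to $P_k$, starting
and ending with all $e_j$ false, whenever no later ring is moving. For $k=1$,
raise $u_1$ and then $v_1$. For larger $k$:
\begin{itemize}
\item pass from $O_{k-1}$ to $P_{k-1}$;
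\item raise $e_1,\dots,e_{k-2}$, then $u_k$, then $v_k$, and lower
$e_{k-2},\dots,e_1$;
\item undo the first stage.
\end{itemize}

Conversely, on every sequence of adjacent solutions from $O_k$ to $P_k$, ring $k$
is moving at some time. The first $k-1$ rings must therefore go from $O_{k-1}$ to
$P_{k-1}$ and back. The minimum numbers of steps satisfy $T_k\ge2T_{k-1}$ and
$T_1\ge2$. Hence $T_n\ge2^n$.

Use the layout of size $O(\sqrt n)\times O(\sqrt n)$ and $K=6$. For large $L$
this fits into an $L\times L$ sample with $n\ge cL^2$. Any extra rows and columns
get passive spins and ferromagnetic bonds. By the basic rule, the standard states
for $O_n$ and $P_n$ lie in one cluster. Every path of ground states between them
gives a sequence of solutions, so it has at least $2^n$ steps.
\end{proof}

\section{Action cards}

The game has a card which fixes a spin permanently. If arbitrarily many spins may
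be fixed, our construction gives the optimal gap.

\begin{theorem}
For $L\times L$ samples with fixed spins, it is PSPACE-hard to distinguish
$B=0$ from $B\ge cL$, for some $c>0$. With or without fixed spins, any two ground
states satisfy $B\le4(L+1)$.
\end{theorem}

\begin{proof}
Take $K=6$ and fix one spin of every core to $+1$. The core of a clean tile is
now positive at any energy. So Lemma~\ref{l:backward} holds without Step 1 and
without its energy restriction. The proof of Theorem~\ref{t:gap} gives the gap
$\varepsilon m/(6D)$, now with $L=O(m)$.

For the upper bound, replace $\sigma$ by $\tau$ site by site, row after row. Let
$A$ be the set of sites already treated and $s$ the current state. Let $s'$ equal
$\sigma$ on $A$ and $\tau$ elsewhere. At most $L+1$ links leave $A$, so
\[
H(s)+H(s')-2H_0=\sum_{\langle ij\rangle:\ i\in A,\ j\notin A}
J_{ij}(\sigma_i-\tau_i)(\sigma_j-\tau_j)\le4(L+1).
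\]
Both states respect the fixed spins, and $H(s')\ge H_0$. The bound follows.
\end{proof}

\section{Final evaluation}

\begin{proof}[Proof of Theorem~\ref{t:eval}]
A sequence of free flips can be guessed while storing only the current state. By
Savitch's theorem \cite{savitch}, (a) and (b) are in PSPACE. Testing the spins in
turn puts (c) in PSPACE as well.

For hardness use (B), a layout of size $O(1)\times O(m)$, and $K=6$. This gives a
strip of constant width. Adding empty tiles gives a square sample. The basic rule
proves (a). For (b), start in a standard state of $\hat a$, where $g$ is false in
$a$. The spin $g$ is loose exactly when $g$ is true in some solution connected to
$a$.

For (c) we amplify this answer. In the proof of Lemma~\ref{l:layout}, append one
more copy $h$ to the chain of copies of the literal $g$, and use $h$ in no other
clause. Before removing the crossings, route its edge to the right of the whole
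drawing. After subdivision, the last edge is an uncrossed clause $h\le y$, where
$y$ is a copy of $g$. We can make this edge a straight horizontal segment of any
length.

Let $X$ be the set of inner spins of its wire. In all ground states of the
cluster, Lemma~\ref{l:backward} gives
\[
g\ge y\ge w_1\ge\dots\ge w_{r-1}\ge h .
\]
If $g$ never becomes true, no spin of $X$ is loose. If $g$ is true in a solution
$b$ connected to $a$, then $h$ is true in $\hat b$, and every spin of $X$ is
loose.

Let $F$ be the set of corners of plain cells. None of them is loose, since a flip
would spoil a good plain cell. Let $U$ consist of all spins outside $X\cup F$.
Along a straight wire, away from its ends, each neighbouring passive site is a
corner of a plain cell. Sites not touching any non-plain cell belong to $F$ too,
apart from at most four corners of the sample. Thus $|U|$ stays bounded as we
lengthen the segment, while $F$ grows at least twice as fast as $X$. A polynomial
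length gives
\[
|F|\ge|X|\ge2|U|+3 .
\]

A gauge transformation $s_i\mapsto\eta_is_i$,
$J_{ij}\mapsto\eta_i\eta_jJ_{ij}$ with $\eta_i=\pm1$ preserves all energies and
the set of loose spins. So we may prescribe the colours of the starting state.
Make $X$ black. Colour $F$ with a white surplus $d\in\{|U|+1,|U|+2\}$, chosen to
match the parity of $|F|$. Colour $U$ arbitrarily.

If $X$ is removed, White leads by at least $d-|U|>0$. If $X$ stays, Black leads
by at least $|X|-d-|U|>0$. Hence White wins exactly when $g$ can become true. For
square samples, add the empty tiles before choosing the colours; this increases
$|U|$ by at most four, which we allow for in choosing the length.
\end{proof}

Remark 1: With a suitable supply of pieces, these positions arise in legal play.
The players first place all spins, which may have any colour while there are no
bonds. They then place all bonds and decline to flip.

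Remark 2: No unstable spin occurs during the evaluation of a ground state. The
rule of \cite{game} about overlooked unstable spins therefore plays no role in
the hardness results.

Remark 3: Consider the variant of \cite{game} without chance, played without
cards and scored as in Section~2. Deciding whether White can force a win from a
given position is PSPACE-complete. Hardness is (c). For membership, note that
there are polynomially many moves, and that the legality of a move, with all its
flips, can be tested in polynomial space. A depth-first search of the game tree
then uses polynomial space.

\begin{proof}[Proof of Theorem~\ref{t:three}]
A spin without bonds is always free. A spin with one or three bonds is never
free, as observed in \cite{game}. The remaining spins have degree two. They are
the inner spins of \emph{threads}, which are paths whose ends have odd degree
(the ends may coincide), or cycles consisting only of spins of degree two.

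Such a spin is free exactly when one of its bonds is satisfied and the other is
not. Flipping it exchanges these two roles. Different threads do not affect one
another, and adjacent exchanges produce every arrangement with the given number
of unsatisfied bonds. So all inner spins of a thread are loose if the thread has
both a satisfied and an unsatisfied bond. Otherwise none is. One pass over the
graph finds all loose spins.
\end{proof}

\section{Ideas for variants}

\begin{itemize}
\item Without fixed spins, we have shown hardness for barriers of order
$\sqrt L$, while barriers never exceed $4(L+1)$. We do not know whether the
exponent $1/2$ in Theorem~\ref{t:gap} is optimal.

\item We have not tried to minimize the width $W$. The smallest width at which
the evaluation becomes hard remains open.

\item All our samples are designed. The theorems do not say how hard the
evaluation is for independent random bonds.
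\end{itemize}

\end{document}
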